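\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[text={155mm,240mm},centering]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ib}{\mathit{Ib}}
\newcommand{\IH}{\mathit{IH}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
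\numberwithin{equation}{section}

\begin{document}

\title{Linear volume bounds for the Betti numbers of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total intersection Betti number of a canonically polarized variety with log canonical singularities is at most a constant times its volume, the constant depending only on the dimension and on the Cartier index. The same bound holds for the ordinary Betti numbers of local complete intersections and of klt threefolds, and there are analogous bounds for Fano and polarized Calabi--Yau varieties. These results follow from an inequality valid on every normal projective variety. For an arbitrary variety of general type, we bound the transcendental cohomology linearly in the volume, with a constant depending only on the dimension. We also observe that no linear bound holds for the Betti numbers of smooth minimal models of dimension at least three.
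\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the following question in the geography of algebraic varieties: is the total Betti number of a canonically polarized variety at most linear in its volume? For curves this is clear, and for surfaces with canonical singularities it follows from Noether's formula and Noether's inequality. In higher dimension, the difficulty is that canonical models are singular, and that their singularities become more and more complicated as the volume grows. All varieties below are irreducible and defined over $\CC$.

\begin{defn}\label{def betti}
For a projective variety $X$ of dimension $n$, we set
$$b_*(X):=\sum_k\dim H^k(X,\Q),\qquad \Ib_*(X):=\sum_k\dim \IH^k(X,\Q),$$
where $\IH$ denotes intersection cohomology. We say that $X$ has property $(\mathrm P)$ if $\Q_X[n]$ is a perverse sheaf.
\end{defn}

Property (P) holds for local complete intersections \cite[Section 5.1]{Dimca} and for rational homology manifolds, such as varieties with quotient singularities. It also holds for Cohen--Macaulay threefolds, and hence for klt threefolds. Indeed, the local cohomology of a smooth ambient variety along such a threefold is concentrated in one degree by \cite{DaoTakagi}, and this is equivalent to (P) by the Riemann--Hilbert correspondence.

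The symbol $C_n$ stands for a positive constant that depends only on $n$ and may change from one occurrence to the next. Boundaries of pairs are effective $\Q$-divisors.

\medskip

\noindent Our main result is the following.

\begin{thm}\label{thm: lc}
Let $(X,\Delta)$ be a projective log canonical pair of dimension $n$, and let $L$ be an ample Cartier divisor such that $L-(K_X+\Delta)$ is nef. Then
$$\Ib_*(X)\leq C_n\, L^n.$$
If $X$ has property $(\mathrm P)$, then also $b_*(X)\leq C_n\, L^n$.
\end{thm}

Any ample Cartier divisor on a log canonical Fano or Calabi--Yau variety satisfies the assumption. The choice $L=rK_X$ answers the question above for each fixed index.

\begin{cor}\label{cor: canonical}
Let $X$ be a projective variety of dimension $n$ with log canonical singularities, and let $r\geq 1$ be such that $rK_X$ is an ample Cartier divisor. Then $\Ib_*(X)\leq C_n\, r^n\,\vol(K_X)$. If $X$ has property $(\mathrm P)$, for instance if $X$ is a klt threefold, then $b_*(X)\leq C_n\, r^n\,\vol(K_X)$.
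\end{cor}

Products of curves show that the linear order cannot be improved. For smooth $X$, the corollary can be obtained from effective very ampleness and Lefschetz pencils. Its counterpart for the Chern numbers of smooth varieties, which was a question of Hunt \cite{Hunt}, is a theorem of Du and Sun \cite{DuSun}. For singular $X$, the existence of some bound in terms of the volume follows from boundedness \cite{Kollar,HMX}, and explicit but nonlinear bounds follow from Milnor's theorem \cite{Milnor} applied to a pluricanonical embedding. We know of no earlier linear bound for singular varieties of dimension at least three. The corollary may be compared with Gromov's inequality for negatively curved manifolds \cite{BGS}.

\medskip

\noindent Theorem \ref{thm: lc} is a consequence of an estimate in which the singularities are only required to be normal. The volume of a Weil divisor $D$ is $\vol(D)=\limsup_m n!\,h^0(X,\cO_X(mD))/m^n$.

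\begin{thm}\label{thm: normal}
Let $X$ be a normal projective variety of dimension $n$, and let $H$ be an ample and base point free Cartier divisor. Set $d=H^n$, and define the sectional genus $g$ by $2g-2=(K_X+(n-1)H)\cdot H^{n-1}$. Then
$$\Ib_*(X)\leq C_n\,\vol\big(K_X+(n+2)H\big)\qquad\text{and}\qquad \Ib_*(X)\leq C_n\,\frac{(2g-2+3d)^n}{d^{\,n-1}}.$$
If $X$ has property $(\mathrm P)$, then both inequalities also hold for $b_*(X)$.
\end{thm}

The second bound has the correct order $d^{n+1}$ for smooth hypersurfaces. Bounds of Castelnuovo type for the Betti numbers of smooth varieties are due to Zak \cite{Zak}. In the singular case, Pan, Zhang and Zhang \cite{PZZ} estimate the Betti numbers of hypersurfaces of large degree in a fixed variety, and Sawin, Forey, Fres\'an and Kowalski \cite{SFFK} bound the cohomology of constructible complexes in terms of their complexity. The point of Theorem \ref{thm: normal} is its uniformity: no constant depends on $X$, on a stratification, or on an embedding dimension.

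\medskip

\noindent In Section \ref{sec: birational} we turn to arbitrary varieties of general type, whose canonical models have unbounded index. For a smooth projective variety $Y$, the transcendental cohomology $T^k(Y)$ is the quotient of $H^k(Y,\Q)$ by the subspace of classes that vanish on some dense Zariski open set. It is a birational invariant.

\begin{thm}\label{thm: birational}
Every smooth projective variety $Y$ of general type and of dimension $n$ is birational to a normal projective variety $Z$ with $\Ib_*(Z)\leq C_n\,\vol(K_Y)$. In particular,
$$\sum_k\dim T^k(Y)\leq C_n\,\vol(K_Y).$$
\end{thm}

The resulting bound for the Hodge numbers $h^{k,0}(Y)$ follows more directly from effective birationality, and we do not claim it as new; compare the work of Chen and Hacon \cite{ChenHacon}. Theorem \ref{thm: birational} controls all the Hodge components of $T^k(Y)$.

Minimal models of general type with given volume form a bounded family \cite{MST}, so one could hope for a linear bound for them as well. This fails even when they are smooth.

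\begin{proposition}\label{prop: minimal}
For each $n\geq 3$, there are $c>0$ and smooth projective varieties $Y$ of dimension $n$, with $K_Y$ nef and $\vol(K_Y)$ arbitrarily large, such that $b_2(Y)\geq c\,\vol(K_Y)^{n-1}$.
\end{proposition}

Two parts of the question are not settled here. We do not remove the factor $r^n$ from Corollary \ref{cor: canonical} when the singularities are canonical, and we do not bound the ordinary Betti numbers when (P) fails.

\subsubsection*{Where does linearity come from?}
Let us describe the argument informally. A finite morphism $f:X\to\P^n$ turns the intersection cohomology of $X$ into the de Rham cohomology of a filtered $\mathcal D$-module on $\P^n$. The branch locus of $f$ may have large degree and very bad singularities, and we never stratify it. Instead, as in Griffiths' description of the cohomology of a hypersurface \cite{Griffiths}, a vanishing theorem reduces everything to the global sections of a single step of the Hodge filtration. The module has no torsion, so these sections are rational functions on $X$. Since $X$ is normal, their poles can be computed at smooth points, where they are bounded by a fixed multiple of the ramification divisor. It remains to count the sections of one Weil divisor, and this count is linear in its volume.

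\section{Properties of Hodge modules on projective space}

In this section we bound the cohomology of certain mixed Hodge modules by a number of sections. We show that the Hodge filtration is regular in the sense of Castelnuovo and Mumford (Section \ref{sec regularity}), that its sections control the cohomology (Section \ref{sec sections}), and that these sections have poles of bounded order (Section \ref{sec poles}).

We begin with our conventions and with the results of Saito that we need. A mixed Hodge module $M$ on a smooth variety of dimension $n$ has an underlying left $\mathcal D$-module $\cM$, with an increasing filtration by coherent sheaves $F_k\cM$. The constant module $\Q^H[n]$ corresponds to $\cO$, with $F_{-1}\cO=0$ and $F_0\cO=\cO$. We write $\gr_k\cM=F_k\cM/F_{k-1}\cM$. The graded de Rham complex is
$$\gr_k\DR(\cM)=\big[\gr_k\cM\to\Omega^1\otimes\gr_{k+1}\cM\to\cdots\to\Omega^n\otimes\gr_{k+n}\cM\big],$$
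placed in degrees $-n,\dots,0$.

\begin{thm}[Saito]\label{thm: saito}
Let $M$ be a mixed Hodge module on $\P^n$.
\begin{enumerate}
\item For all $i$ and $p$, one has $\gr_F^pH^i(\P^n,M)\cong\mathbb H^i(\P^n,\gr_{-p}\DR(\cM))$.
\item For all $k$, all $i>0$ and all $t\geq 1$, one has $\mathbb H^i(\P^n,\gr_k\DR(\cM)\otimes\cO(t))=0$.
\item Suppose that on a polydisc with coordinates $(t,y_2,\dots,y_n)$, the module $M$ is the intermediate extension of a polarizable variation of Hodge structure of type $(0,0)$ on $\{t\neq0\}$. Let $V^{>-1}\subset\cM$ be Deligne's extension with residues in $(-1,0]$. Then, on this polydisc,
$$F_k\cM=\sum_{i=0}^k\partial_t^i\,V^{>-1}\qquad\text{for all }k\geq0.$$
\end{enumerate}
\end{thm}

The first assertion is the strictness of the direct image to a point \cite[Theorem 2.14]{Saito90}. The second is Saito's vanishing theorem \cite[Proposition 2.33]{Saito90}. The third is a special case of \cite[3.2.2 and 3.2.3]{Saito88}.

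\subsection{Regularity of the Hodge filtration}\label{sec regularity}

A coherent sheaf $\cG$ on $\P^n$ is $m$-regular if $H^i(\cG(m-i))=0$ for all $i>0$. In that case $\cG(m)$ is globally generated \cite[Theorem 1.8.3]{Laz}. The next lemma is a known consequence of Saito's vanishing theorem. The argument is the one used by Musta\c{t}\u{a} and Popa for Hodge ideals on projective space \cite{MP}.

\begin{lemma}\label{regular}
Let $M$ be a mixed Hodge module on $\P^n$. Then $H^i(\gr_k\cM(t))=0$ for all $k$, all $i>0$ and all $t\geq-n$. In particular, each $\gr_k\cM$ is $0$-regular.
\end{lemma}

\begin{proof}
Say that a coherent sheaf $\cG$ satisfies $(*)$ if $H^i(\cG(t))=0$ for $i>0$ and $t\geq -n$. Let $T$ be the tangent bundle of $\P^n$. The exterior powers of the Euler sequence are the locally split sequences
$$0\to\Lambda^{a-1}T\to\cO(a)^{\oplus\binom{n+1}{a}}\to\Lambda^aT\to0.$$
By induction on $a$, if $\cG$ satisfies $(*)$, then so does $\Lambda^aT\otimes\cG$.

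We have $\gr_k\cM=0$ for $k\ll0$, so we may assume that $\gr_j\cM$ satisfies $(*)$ for all $j<k$. Fix $t\geq-n$ and $i>0$, and consider the complex
$$K=\gr_{k-n}\DR(\cM)\otimes\cO(t+n+1).$$
Its term of degree $-a$ is $K^{-a}=\Lambda^aT\otimes\gr_{k-a}\cM(t)$. Let $K'$ be the quotient of $K$ by its last term $K^0$. The groups $H^{i-1+a}(K^{-a})$ vanish for $a\geq1$ by the first paragraph, so $\mathbb H^{i-1}(K')=0$. Moreover $\mathbb H^i(K)=0$ by Theorem \ref{thm: saito}(2). The exact sequence
$$\mathbb H^{i-1}(K')\to H^i(K^0)\to\mathbb H^i(K)$$
then shows that $H^i(\gr_k\cM(t))=0$.
\end{proof}

\subsection{From sections to cohomology}\label{sec sections}

The graded de Rham complex involves the bundles $\Omega^p$, and tensoring with them may create higher cohomology. The following lemma keeps it under control.

\begin{lemma}\label{resolution}
For each vector bundle $E$ on $\P^n$, there is a constant $c(E)$ such that every $0$-regular coherent sheaf $\cG$ satisfies
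$$\sum_qh^q(E\otimes\cG)\leq c(E)\,h^0(\cG).$$
\end{lemma}

\begin{proof}
Set $\cG_0=\cG$. Given a $j$-regular sheaf $\cG_j$, put $\beta_j=h^0(\cG_j(j))$ and define $\cG_{j+1}$ by the evaluation sequence
$$0\to\cG_{j+1}\to\cO(-j)^{\oplus\beta_j}\to\cG_j\to0.$$
We have $H^1(\cG_{j+1}(j))=0$, because the evaluation map twisted by $\cO(j)$ is surjective on sections. For $i\geq2$, the group $H^i(\cG_{j+1}(j+1-i))$ lies between $H^{i-1}(\cG_j(j+1-i))=0$ and $H^i(\cO(1-i))^{\oplus\beta_j}=0$. Thus $\cG_{j+1}$ is $(j+1)$-regular.

Twisting the sequence by $\cO(j+1)$ gives $\beta_{j+1}\leq(n+1)\beta_j$. Tensoring it with $E$ gives
$$h^{q+j}(E\otimes\cG_j)\leq\beta_j\,h^{q+j}(E(-j))+h^{q+j+1}(E\otimes\cG_{j+1}).$$
Since cohomology vanishes above degree $n$, we obtain
$$h^q(E\otimes\cG)\leq h^0(\cG)\sum_{j=0}^{n-q}(n+1)^j\,h^{q+j}(E(-j)),$$
and it suffices to sum over $q$.
\end{proof}

\begin{proposition}\label{prop: sections}
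Let $M$ be a mixed Hodge module on $\P^n$ with $F_{-1}\cM=0$. Assume that $\gr_F^pH^i(\P^n,M)=0$ for all $i$ and all $p<0$. Then
$$\sum_i\dim H^i(\P^n,M)\leq C_n\,h^0(\P^n,F_n\cM).$$
\end{proposition}

\begin{proof}
By Theorem \ref{thm: saito}(1), the left-hand side is the total dimension of the hypercohomology of the complexes $\gr_k\DR(\cM)$ with $k\leq0$. The nonzero terms of these complexes have the form $\Omega^a\otimes\gr_j\cM$ with $0\leq a,j\leq n$, and each pair $(a,j)$ occurs at most once. Lemmas \ref{regular} and \ref{resolution} therefore give
$$\sum_i\dim H^i(\P^n,M)\leq\Big(\sum_{a=0}^nc(\Omega^a)\Big)\sum_{j=0}^nh^0(\gr_j\cM).$$
By Lemma \ref{regular}, each sheaf $F_j\cM$ has vanishing $H^1$. Hence the last sum equals $h^0(F_n\cM)$.
\end{proof}

\subsection{Poles along the ramification divisor}\label{sec poles}

Let $X$ be a normal projective variety of dimension $n$. We single out the Hodge modules on $X$ to which the method applies.

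\begin{defn}\label{def good}
A mixed Hodge module $N$ on $X$ is good if it has the following properties:
\begin{enumerate}
\item its restriction to the smooth locus of $X$ is $\Q^H[n]$;
\item its underlying complex perverse sheaf has no nonzero subobject supported on a proper closed subset;
\item $\gr_F^pH^i(X,N)=0$ for all $i$ and all $p<0$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{examples}
The intersection complex $\IC^H_X$ is good. If $X$ has property $(\mathrm P)$, then the twisted Verdier dual $\DD(\Q_X^H[n])(-n)$ is good. The total dimensions of their cohomology are $\Ib_*(X)$ and $b_*(X)$ respectively.
\end{lemma}

\begin{proof}
For $\IC_X^H$, the first two properties hold by construction. By Saito's decomposition theorem \cite{Saito88}, $\IH^k(X)$ is a sub-Hodge structure of the cohomology of a resolution of $X$. This gives the third property.

Under (P), the complex $\Q_X^H[n]$ is a mixed Hodge module, and so is $N=\DD(\Q_X^H[n])(-n)$. The first property follows from Poincar\'e duality on the smooth locus. If $K$ is a complex perverse sheaf whose support has dimension less than $n$, then
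$$\Hom\big(K,\DD(\CC_X[n])\big)=\Hom(\CC_X[n],\DD K)=\mathbb H^{-n}(X,\DD K)=0,$$
since the cohomology sheaves of $\DD K$ vanish in degrees $\leq-n$. This is the second property. Finally,
$$H^i(X,N)\cong H^{n-i}(X,\Q)^\vee(-n).$$
The mixed Hodge structure on $H^{n-i}(X,\Q)$ is that of Deligne \cite{Saito00}, so its Hodge types $(p,q)$ satisfy $0\leq p,q\leq n$ \cite[Th\'eor\`eme 8.2.4]{Deligne}. The types $(n-p,n-q)$ of the twisted dual lie in the same range.
\end{proof}

Let $f:X\to\P^n$ be a finite surjective morphism. For a prime divisor $E\subset X$, let $e_E$ be the ramification index of $f$ along $E$. The ramification divisor is the Weil divisor $R=\sum_E(e_E-1)E$, and Hurwitz's formula reads $\cO_X(R)\cong\cO_X(K_X)\otimes f^*\cO(n+1)$.

\begin{proposition}\label{prop: poles}
For every good mixed Hodge module $N$ on $X$, one has
$$\sum_i\dim H^i(X,N)\leq C_n\,h^0\big(X,\cO_X((2n+1)R)\big).$$
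\end{proposition}

\begin{proof}
Since $f$ is finite, $M=f_*N$ is a mixed Hodge module on $\P^n$, with the same cohomology as $N$. Let $U\subset\P^n$ be a dense open set over which $f$ is \'etale. Over $U$, the module $M$ is a variation of Hodge structure of type $(0,0)$. Thus $\cM|_U$ is $f_*\cO_X|_U$ with its natural connection, and $F_{-1}\cM|_U=0$.

We first check that $\cM$ has no nonzero local section supported on $\P^n\setminus U$. Such sections form a regular holonomic submodule. By the Riemann--Hilbert correspondence, it gives a perverse subsheaf $K\subset f_*N_\CC$ supported on $\P^n\setminus U$, where $N_\CC$ is the complex perverse sheaf underlying $N$. As $f$ is finite, $f^*$ is right exact for the perverse $t$-structure \cite{BBD}. Therefore
$$\Hom(K,f_*N_\CC)=\Hom(f^*K,N_\CC)=\Hom({}^pH^0f^*K,N_\CC).$$
The last group is zero by Definition \ref{def good}(2), so $K=0$.

It follows that $F_{-1}\cM=0$, so that Proposition \ref{prop: sections} applies to $M$. It also follows that restriction to $U$ embeds $H^0(\P^n,F_n\cM)$ in the space of regular functions on $f^{-1}(U)$. Let $\varphi$ be a function in the image. We will bound its pole along a prime divisor $E\subset X\setminus f^{-1}(U)$.

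Since $X$ is normal, the image of its singular locus has codimension at least two in $\P^n$. A general point of $f(E)$ is therefore the center of a polydisc, with coordinates $(t,y)$, whose preimage is a disjoint union of polydiscs on which $f$ has the form $(u,y)\mapsto(u^e,y)$. Over this polydisc, $M$ is the direct sum of the direct images of the constant modules on the various sheets. Each summand is the intermediate extension of its restriction to $\{t\neq0\}$, so Theorem \ref{thm: saito}(3) applies to it.

Choose a sheet on which $E=\{u=0\}$, so that $e=e_E$. For the corresponding summand, $V^{>-1}$ is generated by the functions $u^{1-e},\dots,u^{-1},1$. If $e=1$, these functions and their derivatives are holomorphic, so $\varphi$ has no pole along $E$. If $e\geq2$, the operator $\partial_t=e^{-1}u^{1-e}\partial_u$ raises the order of a pole by at most $e$. The pole of $\varphi$ along $E$ then has order at most
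$$e-1+ne\leq(2n+1)(e-1).$$
We have shown that $H^0(\P^n,F_n\cM)$ embeds in $H^0(X,\cO_X((2n+1)R))$, and Proposition \ref{prop: sections} concludes the proof.
\end{proof}

\section{Control of the Betti numbers}

We now deduce Theorems \ref{thm: normal} and \ref{thm: lc}. Two further ingredients are needed: an elementary bound for the number of sections of a Weil divisor, and the effective base point free theorem.

\begin{lemma}\label{sections and volume}
Let $X$ be a normal projective variety of dimension $n$, and let $D$ be a Weil divisor such that the rational map defined by $|D|$ is generically finite. Then
$$1\leq h^0(X,\cO_X(D))-n\leq\vol(D).$$
Moreover, for every ample Cartier divisor $H$,
$$h^0(X,\cO_X(D))-n\leq\frac{(D\cdot H^{n-1})^n}{(H^n)^{n-1}}.$$
\end{lemma}

\begin{proof}
Set $h=h^0(X,\cO_X(D))$. Choose a resolution $\mu:X'\to X$ on which the rational map becomes a morphism $X'\to\P^{h-1}$, and let $A$ be the pullback of a hyperplane. The image is a nondegenerate variety of dimension $n$, so its degree is at least $h-n\geq1$. Hence $h-n\leq A^n$.

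The divisor $D-\mu_*A$ is linearly equivalent to the fixed part of $|D|$, which is effective. Thus $H^0(X',mA)$ embeds in $H^0(X,\cO_X(mD))$ for every $m\geq 1$, and $A^n=\vol(A)\leq\vol(D)$. For the same reason, $A\cdot(\mu^*H)^{n-1}\leq D\cdot H^{n-1}$. The second bound now follows from the Khovanskii--Teissier inequality
$$A^n\,(H^n)^{n-1}\leq\big(A\cdot(\mu^*H)^{n-1}\big)^n$$
for nef divisors \cite[Theorem 1.6.1]{Laz}.
\end{proof}

\begin{thm}[Koll\'ar \cite{Kollar}, Fujino \cite{Fujino}]\label{freeness}
For each $n$, there is an integer $m\geq1$ with the following property. If $(X,\Delta)$ is a projective log canonical pair of dimension $n$, and $L$ is a nef Cartier divisor such that $2L-(K_X+\Delta)$ is ample, then $|mL|$ is base point free.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: normal}]
Choose $n+1$ sections of $H$ without common zero. Since $H$ is ample, they define a finite surjective morphism $f:X\to\P^n$. Let $R$ be its ramification divisor, and set
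$$G=(2n+1)R,\qquad D=(2n+1)(R+H)\sim(2n+1)\big(K_X+(n+2)H\big).$$
By Lemma \ref{examples} and Proposition \ref{prop: poles}, we have $\Ib_*(X)\leq C_n\,h^0(\cO_X(G))$. Under (P), the same bound holds for $b_*(X)$.

The addition map $|G|\times|(2n+1)H|\to|D|$ has finite fibers, and $|(2n+1)H|$ has dimension at least $n$. Hence $h^0(\cO_X(G))\leq h^0(\cO_X(D))-n$. Since $G$ is effective, the map defined by $|D|$ is generically finite, and Lemma \ref{sections and volume} applies to $D$. Both inequalities of the theorem follow, because
$$\vol(D)=(2n+1)^n\,\vol\big(K_X+(n+2)H\big)\quad\text{and}\quad D\cdot H^{n-1}=(2n+1)(2g-2+3d).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lc}]
The divisor $2L-(K_X+\Delta)$ is ample. By Theorem \ref{freeness}, $H=mL$ is base point free for an integer $m$ depending only on $n$. Since $\Delta$ is effective and $L-(K_X+\Delta)$ is nef,
$$K_X\cdot H^{n-1}\leq(K_X+\Delta)\cdot H^{n-1}\leq L\cdot H^{n-1}\leq H^n=d.$$
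Thus $2g-2+3d=(K_X+(n+2)H)\cdot H^{n-1}\leq(n+3)d$. The second inequality of Theorem \ref{thm: normal} now bounds $\Ib_*(X)$ by $C_n(n+3)^nm^nL^n$. Under (P), it bounds $b_*(X)$ by the same quantity.
\end{proof}

\section{Betti numbers and birational geometry}\label{sec: birational}

In this section we prove Theorem \ref{thm: birational} and Proposition \ref{prop: minimal}. For a smooth projective variety $Y$, we write $P_m=h^0(Y,mK_Y)$. The following result takes the place of Theorem \ref{freeness}.

\begin{thm}[Hacon--McKernan \cite{HM}, Takayama \cite{Takayama}, Tsuji \cite{Tsuji}]\label{birationality}
For each $n$, there is an integer $m_0$ such that $|mK_Y|$ defines a birational map for every $m\geq m_0$ and every smooth projective variety $Y$ of general type and of dimension $n$.
\end{thm}

Together with Lemma \ref{sections and volume}, this gives $m^n\vol(K_Y)\geq1$ for $m\geq m_0$, and then
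\begin{equation}\label{upper plurigenus}
P_m\leq m^n\,\vol(K_Y)+n\leq(n+1)\,m^n\,\vol(K_Y)\qquad(m\geq m_0).
\end{equation}
The degree appears in a denominator in Theorem \ref{thm: normal}, so we also need a lower bound for one plurigenus. Bounds of this kind were obtained by K\"uchle for adjoint linear series \cite{Kuchle}, and by Chen and Hacon for threefolds \cite{ChenHacon}.

\begin{lemma}\label{lower plurigenus}
Set $m_1=nm_0+n+2$. Then $P_{m_1}\geq\vol(K_Y)$ for every smooth projective variety $Y$ of general type and of dimension $n$.
\end{lemma}

\begin{proof}
After blowing up $Y$, we may assume that the moving part $A$ of $|m_0K_Y|$ is base point free. It is big by Theorem \ref{birationality}. Let $s=\lceil\vol(K_Y)\rceil-1$, and let $x_1,\dots,x_s$ be distinct points of $Y$.

Since $s<\vol(K_Y)$, we have $P_k>s\binom{k+n-1}{n}$ for some large $k$. Some member of $|kK_Y|$ therefore has multiplicity at least $k$ at every $x_i$. Rescaling it, we obtain an effective $\Q$-divisor $D\sim_\Q nK_Y$ with multiplicity at least $n$ at every $x_i$. By Kodaira's lemma, we can write $K_Y\sim_\Q B+E$ with $B$ ample and $E$ effective. The multiplier ideal $\cJ=\cJ(D+E)$ vanishes at each $x_i$ \cite[Proposition 9.3.2]{Laz}.

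For $j\geq0$, the divisor $(n+1)K_Y+jA-(D+E)\sim_\Q B+jA$ is ample. By Nadel's theorem \cite[Theorem 9.4.8]{Laz}, the sheaf
$$\cO_Y\big((n+2)K_Y+jA\big)\otimes\cJ$$
has no higher cohomology. Its Euler characteristic is a polynomial in $j$ of degree exactly $n$, so the sheaf has a nonzero section for some $j\in\{0,\dots,n\}$. Both $A$ and $m_0K_Y-A$ are linearly equivalent to effective divisors. We thus obtain a nonzero section of $m_1K_Y$ that vanishes at $x_1,\dots,x_s$. As the points were arbitrary, $P_{m_1}\geq s+1\geq\vol(K_Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: birational}]
Set $v=\vol(K_Y)$. After blowing up $Y$, we may assume that the moving part $A$ of $|m_1K_Y|$ is base point free. Let $Z$ be the normalization of the image of the associated morphism. We obtain a birational morphism $\pi:Y\to Z$ with $A\sim\pi^*H$, where $H$ is ample and base point free.

The degree $d=H^n$ is at least $\max\{1,P_{m_1}-n\}\geq P_{m_1}/(n+1)$. With Lemma \ref{lower plurigenus}, this gives
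\begin{equation}\label{degree}
\frac{v}{n+1}\leq d\leq m_1^n\,v.
\end{equation}
To estimate the sectional genus, consider the polynomial
$$p(j)=\chi(Y,K_Y+jA)=\frac{d}{n!}\,j^n+\frac{K_Y\cdot A^{n-1}}{2(n-1)!}\,j^{n-1}+\cdots.$$
For $1\leq j\leq n+1$, Kawamata--Viehweg vanishing and \eqref{upper plurigenus} give
$$0\leq p(j)=h^0(Y,K_Y+jA)\leq P_{1+jm_1}\leq C_n\,v.$$
By Lagrange interpolation, every coefficient of $p$ is at most $C_nv$ in absolute value. Hence $K_Z\cdot H^{n-1}=K_Y\cdot A^{n-1}\leq C_nv$. By \eqref{degree}, it follows that $2g-2+3d\leq C_nv$ and that
$$\frac{(2g-2+3d)^n}{d^{\,n-1}}\leq C_n\,v.$$
Theorem \ref{thm: normal} then yields $\Ib_*(Z)\leq C_nv$.

By the decomposition theorem \cite{BBD}, $R\pi_*\Q_Y[n]$ is the direct sum of $\IC_Z$ and of a complex supported on a proper closed subset of $Z$. The classes coming from the second summand vanish on a dense Zariski open subset of $Y$. Therefore $\IH^k(Z,\Q)$ surjects onto $T^k(Y)$, which proves the last assertion.
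\end{proof}

The examples in Proposition \ref{prop: minimal} come from the standard construction of semistable reduction.

\begin{proof}[Proof of Proposition \ref{prop: minimal}]
Start with $\P^{n-1}\times\P^1\to\P^1$, and let $S\cong\P^{n-1}$ be the fiber over $0$. For $i=1,\dots,n-1$ in turn, blow up the hyperplane $\{x_i=0\}$ of the strict transform of $S$, which remains isomorphic to $S$. At each step, the center has normal crossings with the fiber and is contained in exactly one of its components. We obtain a smooth projective variety $W\to\P^1$ whose fiber over $0$ is a reduced simple normal crossing divisor, with $n$ components passing through the point $(1:0:\dots:0)$ of $S$.

Let $V\to W$ be the double cover branched along a general member of $|2B|$, where $B$ is sufficiently ample. Then $V$ is smooth and $K_V$ is ample. The fiber $F_0$ of $V\to\P^1$ over $0$ is again a reduced simple normal crossing divisor with a point of multiplicity $n$. Choose the coordinate $t$ on $\P^1$ so that the fiber $F_\infty$ is smooth.

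Let $V_k$ be the base change of $V$ by $t=\tau^k$. It is normal and Gorenstein, with singularities of the form $z_1\cdots z_j=\tau^k$. Its canonical divisor is the pullback of the ample class $K_V+(1-1/k)(F_0+F_\infty)$. Hence
$$k\,K_V^n\leq K_{V_k}^n\leq k\,(K_V+2F_0)^n.$$
By \cite[Chapters II and III]{KKMS}, for infinitely many $k$ there is a projective toroidal resolution $Y_k\to V_k$ whose fiber over $0$ is reduced. It is defined by a unimodular triangulation of the $k$-fold dilation of the dual complex of $F_0$. A toroidal modification preserves the sum of the canonical divisor and the reduced central fiber. Both central fibers are reduced, so $Y_k\to V_k$ is crepant. Thus $K_{Y_k}$ is nef, and $\vol(K_{Y_k})=K_{V_k}^n$ is comparable to $k$.

The dual complex of $F_0$ contains a simplex of dimension $n-1$, whose $k$-fold dilation has $\binom{k+n-1}{n-1}$ lattice points. Each of these points gives a component of the central fiber of $Y_k$. By Zariski's lemma, the classes of the components of one fiber are linearly independent. Therefore $b_2(Y_k)\geq k^{n-1}/(n-1)!$, and the proposition follows.
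\end{proof}

\begin{remark}
The canonical model of $Y_k$ is the local complete intersection $V_k$, so $b_*(V_k)=O(k)$ by Corollary \ref{cor: canonical}. The superlinear growth is entirely due to the crepant resolution. This suggests two questions. Is the total Betti number of a minimal model of general type always at most $C_n\vol^{\,n-1}$ for $n\geq2$? Can one take $Z$ to be the canonical model of $Y$ in Theorem \ref{thm: birational}? Corollary \ref{cor: canonical} answers the second question when the index is bounded.
\end{remark}

\end{document}
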